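\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Kscr}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\id}{id}

\title[Derivations and non-Fourier-Mukai functors]{Derivations, scalar extensions and non-Fourier-Mukai functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier-Mukai functor, scalar extension, derivation}

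\begin{document}

\begin{abstract}
By a theorem of Lunts and Orlov, a fully faithful exact functor from perfect complexes on one smooth projective variety to quasi-coherent complexes on another has a Fourier-Mukai kernel. Rizzardo and Van den Bergh showed that full faithfulness cannot be omitted. They did so by proving that a field may act on an object of a derived category in a way that is not induced by an action on any complex.

We give a short proof of their theorem. The action is written down on a three-term complex by means of three derivations, and the Jacobi identity shows that it does not lift. The argument applies in every characteristic, to every source of dimension at least three and every target of positive dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$ of any characteristic. Varieties are smooth, connected and projective, and unadorned tensor products are over $k$. Orlov \cite{Orlov} proved that a fully faithful exact functor $D^b(\coh(X))\to D^b(\coh(Y))$, with $X$ and $Y$ varieties, has a Fourier-Mukai kernel. Lunts and Orlov \cite[Corollary 9.13]{LO} proved the same for functors $\Perf(X)\to D(\Qcoh(Y))$. The main result of Rizzardo and Van den Bergh in \cite{RV} is that the second statement fails for general exact functors. It rests on a non-lifting theorem for field actions. The purpose of this paper is to prove both results by elementary means.

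\medskip

Let $L/k$ be a field extension. Given a $k$-linear category $\mathfrak a$, we write $\mathfrak a_L$ for the category whose objects are the objects $Z$ of $\mathfrak a$ endowed with a $k$-algebra map $\rho:L\to\End_{\mathfrak a}(Z)$, and whose morphisms are those commuting with $L$. Thus $\Qcoh(Y)_L=\Qcoh(Y_L)$. An action on a complex induces an action in the derived category, and this defines a functor
\[
F:D^b(\Qcoh(Y)_L)\to D^b(\Qcoh(Y))_L.
\]
We say that an object \emph{lifts} if it is isomorphic to some $FW$.

\begin{introtheorem}\label{thm:A} (See Theorem \ref{thm:nonlift} below.)
Let $Y$ be a variety of positive dimension and let $L/k$ be any finitely generated field extension with $\trdeg L/k\ge3$. Then some $Z\in D^b(\Qcoh(Y))_L$ is not a direct summand of any object which lifts. Unless $Y$ is a curve of genus $\le1$, one may choose $Z$ with cohomology in $\coh(Y_L)$.
\end{introtheorem}

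This contains \cite[Theorems C and 8.1]{RV}. There $k$ has characteristic zero, curves of genus $\le 1$ are excluded, and $L$ is a suitable field of transcendence degree $3$ depending on $Y$. For curves of genus $\le1$ the introduction of \cite{RV} suggests that $F$ is essentially surjective, and Theorem \ref{thm:A} shows that it is not.

In characteristic zero the remaining hypotheses are necessary. Indeed, it is shown in \cite{RV} that all objects lift when $\trdeg L/k\le2$, and that on a curve of genus $\le1$ all objects with cohomology in $\coh(Y_L)$ lift. We neither use nor reprove these positive results. See also \cite{Rizzardo,Sosna}, where the study of such questions began.

\medskip

Now let $L$ be the function field of a variety $X$ with generic point $\eta$. An object $Z\in D^b(\Qcoh(Y))_L$ determines an exact functor
\begin{equation}\label{eq:Psi}
\Psi_Z:\Perf(X)\to D^b(\Qcoh(Y)):P\mapsto\bigoplus_i H^i(P_\eta)\otimes_L Z[-i].
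\end{equation}
The first assertion of the next result is \cite[Theorems D and 9.1]{RV}, for which we also give a short proof.

\begin{introtheorem}\label{thm:B} (See Theorem \ref{thm:FM} below.)
If $Z$ does not lift, then $\Psi_Z$ is not isomorphic to the restriction of a Fourier-Mukai functor with kernel in $D(\Qcoh(X\times Y))$. Hence an exact functor $\Perf(X)\to D^b(\Qcoh(Y))$ without a kernel exists whenever $\dim X\ge3$ and $\dim Y\ge1$.
\end{introtheorem}

Let us compare the two proofs of the non-lifting theorem. In \cite{RV} the basic example is $U\oplus U[1]$, where $U$ is an object of a hereditary category with endomorphism ring $L$. The object $U$ comes from a moduli space of quiver representations or of vector bundles. Its endomorphisms are computed using Formanek centers, universal localization, a theorem of Faltings and unpublished work of Schofield. A change of rings spectral sequence and the Hochschild-Kostant-Rosenberg theorem then show that a non-liftable action exists. Varieties of higher dimension are reached by tilting and finite covers.

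We keep the shape $U\oplus U[1]$, but work directly on $Y$. We take for $U$ the kernel of an $L$-linear epimorphism $M\otimes L\to N\otimes L$. The gain is that the derivations of $L$ act on $M\otimes L$ and $N\otimes L$ by morphisms of $\Oscr_Y$-modules, so that the action and the relevant homotopy can be given by formulas. If this action lifted, $\id_U$ would be a sum of three commutators. To exclude this it is enough to have a ring homomorphism $\End_Y(U)\to L$, and for a generic extension of two suitable sheaves such a homomorphism is visible at once. The only tools are injective resolutions and Riemann-Roch for curves.

\medskip

Since \cite{RV}, non-Fourier-Mukai functors with values in $D^b(\coh(Y))$ have been found; our functors do not have this additional property. The examples in \cite{RVN,RRV,Kung1}, like the quasi-coherent ones in \cite{Kung2}, rely on $A_\infty$-obstruction theory. Those of Vologodsky \cite{Vologodsky} are specific to positive characteristic. Recently Canonaco and Ornaghi \cite{CO} obtained an explicit example $D^b(\coh(\PP^2))\to D^b(\coh(\PP^1))$ from a pair of non-isomorphic octahedra. Their proof uses an exceptional sequence on the source, a classification of distinguished triangles and the uniqueness of DG-enhancements, and it does not concern the lifting of field actions.

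\medskip

Sections \ref{sec:U} and \ref{sec:jacobi} are independent of each other and supply the two ingredients of Theorem \ref{thm:A}, which are combined in \S\ref{sec:nonlift}. Theorem \ref{thm:B} is proved in \S\ref{sec:FM}. The appendix treats curves of genus $\le1$ and is not needed to recover the results of \cite{RV}.

\section{Acknowledgements}

Several ideas used below are due to others. From \cite{RV} we take the functor $\Psi_Z$, the plan of evaluating a hypothetical kernel on the sheaf of rational functions, and the twisting of the action on $U\oplus U[1]$ by a derivation $L\to\Ext^1(U,U)$. Our sheaf $U$ is modelled on the generic Kronecker module in \cite[\S3.5]{RV}.

Realizing Kronecker modules as extensions between two objects with only scalar endomorphisms is a classical device, see Ringel \cite{Ringel1}. The appendix follows his observation that tame categories behave like wild ones once infinitely generated objects are allowed \cite{Ringel2}.

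The cycle $\omega$ in \S\ref{sec:jacobi} is a Lie-Massey bracket \cite{Retakh}. It may be viewed as the antisymmetrization of the first of the $A_\infty$-obstructions in \cite[\S10]{RV} and \cite{RVN}.

No result from these papers is used in our proofs.

\section{Sheaves with few endomorphisms}\label{sec:U}

Fix a variety $Y$ of positive dimension and a finitely generated field extension $L/k$. The symbols $\Hom_Y$, $\End_Y$ and $\Ext_Y$ always refer to $\Qcoh(Y)$. In particular, for $U\in\Qcoh(Y)_L$ the elements of $\End_Y(U)$ need not be $L$-linear. The goal of this section is the following.

\begin{proposition}\label{prop:U}
There exist $M,N\in\Qcoh(Y)$ and an exact sequence
\[
0\to U\to M\otimes L\xrightarrow{\ q\ }N\otimes L\to0
\]
in $\Qcoh(Y)_L$ for which there is a unital ring homomorphism $\End_Y(U)\to L$. Unless $Y$ is a curve of genus $\le1$, one may take $U\in\coh(Y_L)$.
\end{proposition}

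All the geometry we need is contained in the next lemma.

\begin{lemma}\label{lem:AB}
For every $n\ge1$ there exist $A,B\in\Qcoh(Y)$ such that
\[
\End_Y(A)=\End_Y(B)=k,\qquad \Hom_Y(A,B)=0,\qquad \dim\Ext^1_Y(B,A)\ge n.
\]
Unless $Y$ is a curve of genus $\le1$, one may take $A$ and $B$ coherent.
\end{lemma}

\begin{proof}
For curves of genus $\le1$ see Appendix \ref{app}. In the other cases we put $B=\Oscr_Y$, so that $\Ext^1_Y(B,A)=H^1(Y,A)$.

If $\dim Y\ge2$, choose an integral closed curve $C\subset Y$ and put $A=\Oscr_C(-r)$. Then $\End_Y(A)=H^0(\Oscr_C)=k$, and $\Hom_Y(A,\Oscr_Y)=0$ because $A$ is torsion. Moreover $h^1(A)\ge-\chi(A)=r\deg C-\chi(\Oscr_C)\ge n$ for large $r$.

If $Y$ is a curve of genus $g\ge2$, choose distinct closed points $p,p_0,\dots,p_n$ and put $P_i=\Oscr_Y(p_i-p)$. The line bundles $\Oscr_Y,P_0,\dots,P_n$ have degree zero and are pairwise non-isomorphic, so there are no non-zero maps from one to another. By Riemann-Roch, $\dim\Ext^1_Y(P_i,P_0)=g-1>0$ for $i\ge1$. Choose an extension
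\[
0\to P_0\to A\to P_1\oplus\dots\oplus P_n\to0
\]
whose components $e_i\in\Ext^1_Y(P_i,P_0)$ are all non-zero. Then $\Hom_Y(A,\Oscr_Y)=0$ and $h^1(A)\ge-\chi(A)=(n+1)(g-1)\ge n$. An endomorphism $\phi$ of $A$ preserves $P_0$ and induces a scalar $c_i$ on each $P_i$. From $c_0e_i=c_ie_i$ we get $c_i=c_0$. Hence $\phi-c_0$ factors through a map $P_1\oplus\dots\oplus P_n\to P_0$, and so $\phi=c_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:U}]
Let $t_1=1,t_2,\dots,t_n$ generate the field $L$ over $k$. Take $A,B$ as in Lemma \ref{lem:AB}, and linearly independent classes $\xi_1,\dots,\xi_n\in\Ext^1_Y(B,A)$. Embed $A$ in an injective object $I$ of $\Qcoh(Y)$, let $\pi:I\to N=I/A$ be the quotient map, and represent $\xi_j$ by a map $\tilde\xi_j:B\to N$. Put $M=I\oplus B$ and
\[
q=\Bigl(\pi\otimes1,\ -\sum_j\tilde\xi_j\otimes t_j\Bigr):M\otimes L\to N\otimes L.
\]
This is an $L$-linear epimorphism, and its kernel is the extension
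\[
0\to A\otimes L\to U\to B\otimes L\to0
\]
with class $\sum_j\xi_j\otimes t_j$. If $A$ and $B$ are coherent then $U\in\coh(Y_L)$.

The components of a map $A\to A\otimes L$ with respect to a $k$-basis of $L$ are scalars. Evaluating on a non-zero germ shows that almost all of them vanish. Hence $\Hom_Y(A,A\otimes L)=L$ and $\End_Y(A\otimes L)=\End_k(L)$. In the same way $\End_Y(B\otimes L)=\End_k(L)$ and $\Hom_Y(A\otimes L,B\otimes L)=0$.

It follows that every $\phi\in\End_Y(U)$ preserves $A\otimes L$, and induces $1\otimes\alpha$ on $A\otimes L$ and $1\otimes\beta$ on $B\otimes L$ for unique $\alpha,\beta\in\End_k(L)$. These maps are compatible with the extension class, which means that
\[
\sum_j\xi_j\otimes(\alpha t_j-t_j\beta)=0\qquad\text{in }\Ext^1_Y(B\otimes L,A\otimes L).
\]
Composing with arbitrary $k$-linear maps $k\to L$ and $L\to k$, and using the independence of the $\xi_j$, we find $\alpha t_j=t_j\beta$ for all $j$. For $j=1$ this says $\alpha=\beta$. So $\alpha$ commutes with generators of the field $L$, and therefore $\alpha\in\End_L(L)=L$. The required homomorphism is $\phi\mapsto\alpha$.
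\end{proof}

\begin{example}
For $Y=\PP^3$ and $L=k(x,y,z)$ one may take $B=\Oscr_Y$ and $A=\Oscr_C(-5)$ with $C$ a line. Then $U$ is the extension with class $\xi_1+x\xi_2+y\xi_3+z\xi_4$, where the $\xi_j$ form a basis of $H^1(\PP^1,\Oscr(-5))$.
\end{example}

\section{A Jacobi identity for homotopies}\label{sec:jacobi}

For a homogeneous map $g:Z\to W$ between complexes over $\Qcoh(Y)$ we put $dg=d_Wg-(-1)^{|g|}gd_Z$. Then $d(gg')=(dg)g'+(-1)^{|g|}g\,dg'$. A cycle $g$ of degree $-1$ induces a map $\bar g:H^0(Z)\to H^{-1}(W)$, which is zero if $g$ is a boundary. In the following lemma the index $j$ runs through $\{1,2,3\}$ and is read modulo $3$.

\begin{lemma}\label{lem:jacobi}
Let $a_j$ be chain endomorphisms of $Z$, and let $h_j:Z\to Z$ be maps of degree $-1$ with $dh_j=[a_{j+1},a_{j+2}]$. Put
\[
\omega=\sum_j[a_j,h_j],
\]
which is a cycle by the Jacobi identity. Let $b_j$ be commuting chain endomorphisms of $W$, and let $f:Z\to W$ be a chain map such that $b_jf$ is homotopic to $fa_j$ for all $j$. Then there are cycles $v_j:Z\to W$ of degree $-1$ such that
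\[
\sum_j(b_jv_j-v_ja_j)-f\omega
\]
is a boundary.
\end{lemma}

\begin{proof}
For $g:Z\to W$ write $\delta_jg=b_jg-ga_j$. The operators $\delta_j$ commute with $d$, and since the $b_j$ commute we have
\begin{equation}\label{eq:delta}
[\delta_{j+1},\delta_{j+2}]g=-g[a_{j+1},a_{j+2}]=-g\,dh_j.
\end{equation}
Choose $u_j$ of degree $-1$ with $du_j=\delta_jf$, and set
\[
v_j=\delta_{j+1}u_{j+2}-\delta_{j+2}u_{j+1}+fh_j.
\]
By \eqref{eq:delta} we have $dv_j=[\delta_{j+1},\delta_{j+2}]f+f\,dh_j=0$, and also
\begin{align*}
\sum_j\delta_jv_j&=\sum_j\bigl([\delta_{j+1},\delta_{j+2}]u_j+(\delta_jf)h_j+f[a_j,h_j]\bigr)\\
&=\sum_j\bigl(-u_j\,dh_j+(du_j)h_j\bigr)+f\omega
\ =\ d\Bigl(\sum_ju_jh_j\Bigr)+f\omega.\qedhere
\end{align*}
\end{proof}

\section{Counterexamples to lifting}\label{sec:nonlift}

We are now in a position to prove the non-lifting theorem.

\begin{theorem}\label{thm:nonlift}
Let $Y$ be a variety of positive dimension and let $L/k$ be a finitely generated field extension with $\trdeg L/k\ge3$. There is an object of $D^b(\Qcoh(Y))_L$ which is not a direct summand of $FW$ for any $W\in D^b(\Qcoh(Y)_L)$. Unless $Y$ is a curve of genus $\le1$, it may be chosen with cohomology in $\coh(Y_L)$.
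\end{theorem}

We begin by constructing the object. As $k$ is perfect, $L/k$ has a separating transcendence basis. So there are $x_1,x_2,x_3\in L$ and $k$-derivations $\partial_1,\partial_2,\partial_3$ of $L$ such that $\partial_i(x_i)=1$ and $\partial_i(x_j)=0$ for $i\ne j$. Let $M,N,q,U$ be as in Proposition \ref{prop:U}. The $\partial_i$ act on $M\otimes L$ and $N\otimes L$ through the second factor. These maps are $\Oscr_Y$-linear and satisfy $[\partial_i,l]=\partial_i(l)$ for $l\in L$. Since $q$ is $L$-linear, it follows that
\[
q'=q\partial_2-\partial_2q:M\otimes L\to N\otimes L
\]
is $L$-linear as well.

Let $Z$ be the complex
\[
M\otimes L\xrightarrow{\ m\mapsto(qm,0)\ }(N\otimes L)\oplus(M\otimes L)\xrightarrow{\ (n,m)\mapsto qm\ }N\otimes L
\]
in degrees $-1,0,1$. As $q$ is an epimorphism, $H^{-1}(Z)=H^0(Z)=U$ and $H^1(Z)=0$. Define maps $\theta,h:Z\to Z$ of degrees $0$ and $-1$ whose only non-zero components are
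\begin{align*}
\theta&:Z^0\to Z^0,&(n,m)&\mapsto(q'\partial_3m,0),\\
h&:Z^0\to Z^{-1},&(n,m)&\mapsto\partial_2m,\\
h&:Z^1\to Z^0,&n&\mapsto(-\partial_2n,0).
\end{align*}
We have $d_Z\theta=\theta d_Z=0$, so $\theta$ is a chain map. It induces zero on cohomology, and $\theta l\theta=0$ for $l\in L$. The map $dh$ vanishes in degrees $\pm1$ and sends $(n,m)\in Z^0$ to $(q'm,0)$. Hence
\begin{equation}\label{eq:key}
[\theta,l]=\partial_3(l)\,dh\qquad\text{for all }l\in L.
\end{equation}

\begin{lemma}\label{lem:action}
The formula
\[
\rho(l)=l+\partial_1(l)\,\theta
\]
defines an object $(Z,\rho)$ of $D^b(\Qcoh(Y))_L$. The induced action on $H^{-1}(Z)$ and $H^0(Z)$ is the given action on $U$.
\end{lemma}

\begin{proof}
Each $\rho(l)$ is a chain map which induces $l$ on cohomology. The map $\rho$ is $k$-linear and $\rho(1)=1$. By the Leibniz rule and \eqref{eq:key},
\[
\rho(l)\rho(l')-\rho(ll')=\partial_1(l)\,[\theta,l']=d\bigl(\partial_1(l)\,\partial_3(l')\,h\bigr),
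\]
which is zero in the derived category.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlift}]
We show that $(Z,\rho)$ has the required properties. The claim about its cohomology follows from Proposition \ref{prop:U} and Lemma \ref{lem:action}.

Put $a_j=\rho(x_j)$, that is,
\[
a_1=x_1+\theta,\qquad a_2=x_2,\qquad a_3=x_3.
\]
By \eqref{eq:key} we have $[a_1,a_2]=[a_2,a_3]=0$ and $[a_3,a_1]=-dh$. So in Lemma \ref{lem:jacobi} we may take $h_1=h_3=0$ and $h_2=-h$. Then $\omega=[h,x_2]$ sends $(n,m)\in Z^0$ to $[\partial_2,x_2]m=m\in Z^{-1}$. Thus
\[
\bar\omega=\id_U.
\]

Suppose that there are morphisms $f:(Z,\rho)\to FW$ and $p:FW\to(Z,\rho)$ with $pf=\id$. Represent $W$ by a bounded below complex of injectives in $\Qcoh(Y)_L$. Its terms are also injective in $\Qcoh(Y)$, because the forgetful functor has the exact left adjoint $-\otimes L$. Hence $f$ is represented by a chain map, and $x_jf$ is homotopic to $fa_j$.

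Apply Lemma \ref{lem:jacobi} with $b_j=x_j$ and pass to cohomology. We obtain
\[
H^{-1}(f)=\sum_j(x_j\bar v_j-\bar v_jx_j)
\]
as maps $U\to H^{-1}(W)$. Now compose with the $L$-linear map $H^{-1}(p)$, and put $g_j=H^{-1}(p)\,\bar v_j\in\End_Y(U)$. The result is
\[
\id_U=[x_1,g_1]+[x_2,g_2]+[x_3,g_3].
\]
The ring homomorphism $\End_Y(U)\to L$ of Proposition \ref{prop:U} turns this into $1=0$, a contradiction.
\end{proof}

\section{Non-Fourier-Mukai functors}\label{sec:FM}

Let $X$ and $Y$ be varieties, let $L$ be the function field of $X$, and let $Z=(Z,\rho)$ be any object of $D^b(\Qcoh(Y))_L$. We spell out \eqref{eq:Psi}. On finite dimensional $L$-vector spaces, $-\otimes_LZ$ is the additive functor which sends $L^r$ to $Z^r$ and a matrix $(l_{ij})$ to $(\rho(l_{ij}))$. It extends to a functor on $\Perf(L)$ commuting with shifts. The extension is exact, since every distinguished triangle in $\Perf(L)$ is a direct sum of rotations of $L\xrightarrow{\id}L\to0\to L[1]$. Its composition with $P\mapsto P_\eta$ is $\Psi_Z$.

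For $V\in D(\Qcoh(X\times Y))$ we denote by
\[
\Phi_V=Rp_{2*}\bigl(V\otimes^{\mathbf L}_{\Oscr_{X\times Y}}p_1^*(-)\bigr)
\]
the Fourier-Mukai functor with kernel $V$. Together with Theorem \ref{thm:nonlift}, the following statement proves Theorem \ref{thm:B}.

\begin{theorem}\label{thm:FM}
If $\Psi_Z$ is isomorphic to the restriction of some $\Phi_V$ to $\Perf(X)$, then $Z$ lifts.
\end{theorem}

\begin{proof}
Fix a complex of quasi-coherent sheaves representing $V$ and a finite affine open covering $(X_i)_i$ of $X$. For a flat $G\in\Qcoh(X)$, the object $\Phi_V(G)$ is represented, naturally in $G$, by
\[
C(G)=p_{2*}\operatorname{Tot}\check{\mathcal C}\bigl((X_i\times Y)_i,\ V\otimes_{\Oscr_{X\times Y}}p_1^*G\bigr),
\]
where $\check{\mathcal C}$ is the alternating \v{C}ech complex of sheaves. The functor $C$ takes values in actual complexes over $\Qcoh(Y)$. It is $k$-linear and commutes with filtered colimits.

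Let $\Kscr$ be the sheaf of rational functions on $X$. It is flat and $L$ acts on it, so $W=C(\Kscr)$ is a complex over $\Qcoh(Y)_L$. We will show that $W$ is a lift of $Z$.

The sheaf $\Kscr$ is the filtered union of the line bundles $\Oscr_X(E)$, with $E$ an effective divisor. Each of them has generic stalk $L$, so $\Psi_Z(\Oscr_X(E))=Z$, and $\Psi_Z$ sends the inclusions between them to $\id_Z$. By hypothesis $C$ therefore sends these inclusions to quasi-isomorphisms. Since filtered colimits are exact, each $C(\Oscr_X(E))\to W$ is a quasi-isomorphism. We obtain an isomorphism
\[
\sigma:Z=\Psi_Z(\Oscr_X(E))\cong C(\Oscr_X(E))\to W
\]
in $D(\Qcoh(Y))$, which by naturality does not depend on $E$. In particular $W$ has bounded cohomology.

Given $l\in L$, choose $E$ such that $l:\Kscr\to\Kscr$ restricts to a map $\Oscr_X\to\Oscr_X(E)$. The functor $\Psi_Z$ sends this map to $\rho(l)$, so naturality gives $\sigma\rho(l)=l\sigma$. Thus $\sigma$ is an isomorphism $(Z,\rho)\cong FW$.
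\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:AB} for curves of genus at most one}\label{app}

The argument works on any curve $Y$. Choose disjoint countably infinite sets $S$ and $T$ of closed points. Let $A$ be the sheaf of rational functions with at most simple poles in $S$ and no other poles, and define $B$ in the same way using $T$. Both are increasing unions of sequences of line bundles. Hence they are quasi-coherent, and $H^0(Y,A)$ has countable dimension.

A morphism between two such sheaves is multiplication by a rational function $u$. If $uA\subset A$ or $uB\subset B$, then looking at stalks shows that $u$ has no poles, so $u\in k$. If $uA\subset B$, then $u$ vanishes at every point of $S$, so $u=0$. Thus $\End_Y(A)=\End_Y(B)=k$ and $\Hom_Y(A,B)=0$.

Finally $B/\Oscr_Y\cong\bigoplus_{p\in T}k(p)$, which gives an exact sequence
\[
H^0(Y,A)\to\prod_{p\in T}\Ext^1_Y(k(p),A)\to\Ext^1_Y(B,A).
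\]
Each factor of the product is non-zero, because the torsion free sheaf $A(p)$ is a non-split extension of $k(p)$ by $A$. So the product has uncountable dimension, and $\Ext^1_Y(B,A)$ is infinite dimensional. \qed

\end{document}
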